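\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\res}{{\upharpoonright}}

\title{Scott rank of locally compact Polish metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical Scott rank of Polish metric spaces. We construct a locally compact Polish metric space of Scott rank $\omega_1$, which answers in the negative the question of Fokina, Friedman, Koerwien and Nies whether this rank is always countable. We prove that the rank is countable whenever the isometry group induces Borel orbit equivalence relations on tuples. We also determine which countable products of countable abelian groups are isometry groups of spaces of uncountable rank.
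\end{abstract}

\maketitle

\section{Introduction}

Two tuples in a structure are $\alpha$-equivalent if they cannot be told apart in a back-and-forth game in which the challenger has to count down from the ordinal $\alpha$. The \emph{Scott rank} of the structure is the first stage at which these equivalence relations stop getting finer. It measures how hard it is to recognize that two tuples are alike. For instance, in a dense linear order without endpoints it is enough to look at the tuples themselves, while in a large well-ordering the game has to be played for a transfinitely long time. Scott observed that a countable structure always has countable rank, because it contains only countably many pairs of tuples. Much of the descriptive theory of isomorphism of countable structures rests on this observation.

A Polish (i.e., separable and complete) metric space is also determined by a countable amount of data, but it may have uncountably many tuples. Fokina, Friedman, Koerwien and Nies \cite{LB} regarded such a space as a classical structure, with the binary relations $d(x,y)<q$, $q\in\QQ^+$, and asked:
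\begin{center}
\emph{Does every Polish metric space have countable Scott rank?}
\end{center}
Compact spaces have rank at most $\omega$, and there are Polish spaces of arbitrarily large countable rank \cite{LB}. Doucha \cite{Do} proved that the rank never exceeds $\omega_1$. Chan \cite{Ch} answered the question positively for proper spaces and for rigid spaces, and gave effective bounds in both cases. There is also a Scott analysis in continuous logic, due to Ben Yaacov, Doucha, Nies and Tsankov \cite{BeDoNiTs}, and there the rank is always countable. This does not decide the classical question. The continuous relations are controlled by a countable dense set, while in the classical game distances have to be matched exactly, and every point is a legitimate move. To our knowledge, the question has remained open, even for locally compact spaces.

Our upper bounds on the rank use an idea from Malicki's proof \cite{Mal} that locally compact Polish metric structures are classifiable by countable structures. He unfolds the Vaught transform of a Borel set into alternating quantifiers over finite tuples (his AE families), so that a bound on the Borel rank of an isomorphism class becomes a bound on the depth of the types needed to identify it. For countable structures, he matches these depths with approximations of the isomorphism game, in which the challenger pays with an ordinal whenever he passes to a new neighborhood of the identity. In \cite{Mal}, these tools serve to compare different structures. We apply the first of them to different tuples in one space.

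First, we show in Corollary \ref{co:Borel} that the Scott rank is countable if the orbit equivalence relations of the isometry group on tuples are Borel. This covers all spaces with a locally compact isometry group, and so both countability results of Chan. It also says that a counterexample must have orbits of unbounded complexity. That alone is not enough to run the argument, because a single move of the challenger can carry infinitely much information. We arrange the space so that, however he moves, he either learns nothing or merely passes to a smaller neighborhood of the identity. The classical game then behaves like one of Malicki's approximate games. The construction gives our main result, Theorem \ref{th:main}: there is a locally compact Polish metric space of Scott rank $\omega_1$. It is the union of a Cantor set and a countable uniformly discrete set.

In the last section, we show that for a natural class of isometry groups the Borel criterion is exact. By Theorem \ref{th:products}, a countable product of countable abelian groups is the isometry group of a space of uncountable rank if and only if it has an action with a non-Borel orbit equivalence relation.

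The algebraic ingredients of the construction are not new. The tower of vector spaces attached to a tree goes back to Makkai \cite{Mak}, and trees of subgroups of large rank, including the use of primes in the case of $\ZZ$, to Solecki \cite{So}. We include proofs of the versions that we need. The new step is to place all these trees in one separable space, on almost disjoint sets of coordinates.

\section{Notation and basic facts}

All metric spaces are non-empty. For a Polish metric space $(X,d)$, the group $\Iso(X)$ of surjective isometries of $X$ is Polish in the topology of pointwise convergence, and it acts continuously on each $X^n$. We denote the orbit equivalence relation of this action by $E_n$. It is analytic, and each of its classes is Borel, see \cite[Theorem 15.14]{Ke}. Sequences are indexed from $0$, concatenation is written as juxtaposition, $|s|$ is the length of $s$, and $s\res n$ is the initial segment of $s$ of length $n$.

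For $\bar a,\bar b\in X^n$, the relations $\bar a\equiv_\alpha\bar b$ are defined as follows:
\begin{itemize}
\item $\bar a\equiv_0\bar b$ if $d(a_i,a_j)=d(b_i,b_j)$ for all $i,j<n$,
\item $\bar a\equiv_{\alpha+1}\bar b$ if for every $c\in X$ there are $e,e'\in X$ such that $\bar ac\equiv_\alpha\bar be$ and $\bar ae'\equiv_\alpha\bar bc$,
\item for a limit $\alpha$, $\bar a\equiv_\alpha\bar b$ if $\bar a\equiv_\beta\bar b$ for all $\beta<\alpha$.
\end{itemize}
These are the usual back-and-forth relations of $X$ in the signature consisting of the relations $d(x,y)<q$. They decrease with $\alpha$, and they pass to corresponding subtuples. If $\bar a\equiv_{\alpha+l}\bar b$, where $l\in\NN$, then for every $\bar c\in X^l$ there is $\bar e\in X^l$ with $\bar a\bar c\equiv_\alpha\bar b\bar e$. The \emph{Scott rank} $\SR(X)$ is the least $\alpha$ such that $\equiv_\alpha$ and $\equiv_{\alpha+1}$ agree on all tuples. Several variants of this definition are in use, but countability of the rank does not depend on the choice.

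\begin{remark}
\label{re:rank}
$\SR(X)$ is the least $\alpha$ such that $\equiv_\alpha$ coincides with $E_n$ on $X^n$ for every $n$.
\end{remark}

Indeed, tuples in one orbit are $\alpha$-equivalent for all $\alpha$. And if $\equiv_\alpha$ agrees with $\equiv_{\alpha+1}$, and $\bar a\equiv_\alpha\bar b$, then going back and forth along a dense sequence we extend $\bar a\mapsto\bar b$ to an isometry between dense subsets of $X$, hence to an element of $\Iso(X)$.

A \emph{tree} on a countable set is a set of finite sequences closed under taking initial segments. A node $t$ of a tree $T$ is \emph{well-founded} if no infinite branch of $T$ passes through $t$. For such a node, $\rk_T(t)$ is the supremum of the ordinals $\rk_T(t')+1$, where $t'$ ranges over the immediate successors of $t$ in $T$. If $\rk_T(t)\geq\gamma+l$, where $l\in\NN$, then $t$ has an extension in $T$ of length $|t|+l$ and rank at least $\gamma$.

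For a prime $\ell$, we write $\FF_\ell^{(\NN)}$ for the vector space of dimension $\aleph_0$ over the field with $\ell$ elements. Countable groups are always discrete.

\section{Vaught transforms and AE conditions}

Fix a Polish metric space $X$, put $\MM=\RR^{\NN\times\NN}$, and define a continuous map $\pi\colon X^\NN\to\MM$ by $\pi(y)=(d(y_i,y_j))_{i,j}$. The sets
\[ N_u(\bar c)=\{y\in X^\NN: d(y_i,c_i)<u \mbox{ for all } i<|\bar c|\}, \]
where $\bar c$ is a tuple in $X$ and $u>0$, form a basis of $X^\NN$. The set $D$ of sequences with dense range is a dense $G_\delta$ subset of $X^\NN$. For $B\subseteq\MM$ and a tuple $\bar a$ in $X$, let
\[ \bar a\in B^{*\bar c,u}\ \Leftrightarrow\ \forall^* y\in N_u(\bar c)\ \big(\pi(\bar ay)\in B\big), \]
where $\forall^*$ means ``for comeager many''. We write $B^*$ if $\bar c$ is empty. These are the transforms used in \cite{BeDoNiTs} and \cite{Mal}, except that the tuple $\bar a$ is not allowed to move.

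The next lemma is the analysis behind \cite[Theorem 3.2]{Mal}, which follows Vaught \cite{Va}. Two steps of the recursion in its proof correspond to one layer of an AE family. The point for us is that all the quantifiers that appear range over finite tuples, so they can be answered in the classical game.

\begin{lemma}
\label{le:AE}
Let $B\subseteq\MM$ be $\bPi^0_\beta$, where $1\leq\beta<\omega_1$, and let $u>0$. If $|\bar a|=|\bar a'|$ and $\bar a\bar c\equiv_{\omega\cdot\beta}\bar a'\bar c'$, then
\[ \bar a\in B^{*\bar c,u}\ \Leftrightarrow\ \bar a'\in B^{*\bar c',u}. \]
\end{lemma}

\begin{proof}
We use induction on $\beta$. Put $m=|\bar c|$. By symmetry, it suffices to assume that $\bar a\notin B^{*\bar c,u}$, and prove that $\bar a'\notin B^{*\bar c',u}$.

Let $\beta=1$, and fix $y\in N_u(\bar c)$ with $\pi(\bar ay)\notin B$. As $B$ is closed, there is $l\geq m$ such that $\pi(z)\notin B$ whenever the first $|\bar a|+l$ terms of $z$ have the same mutual distances as those of $\bar ay$. Choose $\bar e'$ with $\bar a\bar c(y\res l)\equiv_0\bar a'\bar c'\bar e'$. Every $y'$ extending $\bar e'$ belongs to the open set
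\[ \{y'\in N_u(\bar c'):\pi(\bar a'y')\notin B\}. \]
Thus, this set is non-meager.

Let $\beta>1$, and write $\MM\setminus B=\bigcup_kB_k$, where $B_k$ is $\bPi^0_{\beta_k}$ and $1\leq\beta_k<\beta$. A Borel set is non-meager iff it is comeager in some basic open set. Therefore $\bar a\notin B^{*\bar c,u}$ is equivalent to
\begin{equation}
\label{eq:AE}
\exists k\ \exists l\geq m\ \exists\bar e\in X^l\ \exists v>0\ \Big(\bar a\in B_k^{*\bar e,v}\mbox{ and }\forall i<m\ d(e_i,c_i)+v\leq u\Big).
\end{equation}
Fix such $k,l,\bar e,v$. Since $\omega\cdot\beta_k+l<\omega\cdot\beta$, there is $\bar e'$ with $\bar a\bar c\bar e\equiv_{\omega\cdot\beta_k}\bar a'\bar c'\bar e'$. Then $d(e'_i,c'_i)=d(e_i,c_i)$ for $i<m$, and $\bar a'\in B_k^{*\bar e',v}$ by the inductive assumption. In other words, \eqref{eq:AE} holds for $\bar a'$ and $\bar c'$.
\end{proof}

\begin{theorem}
\label{th:upper}
Let $X$ be a Polish metric space, and let $Z\subseteq X^n$. Suppose that $Z$ and $E_n\cap(Z\times X^n)$ are Borel. There is $\alpha<\omega_1$ such that, for all $\bar a\in Z$ and $\bar b\in X^n$,
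\[ \bar a\equiv_\alpha\bar b\ \Leftrightarrow\ \bar a\,E_n\,\bar b. \]
\end{theorem}

\begin{proof}
Consider the following subsets of $X^n\times\MM$:
\begin{align*}
P&=\{(\bar a,\pi(\bar by)):\bar a\in Z,\ \bar b\in X^n,\ y\in D,\ (\bar a,\bar b)\in E_n\},\\
P'&=\{(\bar a,\pi(\bar by)):\bar a\in Z,\ \bar b\in X^n,\ y\in D,\ (\bar a,\bar b)\notin E_n\}.
\end{align*}
By the assumption, both are analytic. If $y,y'\in D$ and $\pi(\bar by)=\pi(\bar b'y')$, then $\bar by\mapsto\bar b'y'$ extends to an element of $\Iso(X)$, so $\bar b\,E_n\,\bar b'$. Hence, $P$ and $P'$ are disjoint. By the Lusin separation theorem, there is a set $B\supseteq P$ that is disjoint from $P'$, and is $\bPi^0_\beta$ for some $\beta<\omega_1$.

Fix $\bar a\in Z$. The section $B_{\bar a}\subseteq\MM$ is $\bPi^0_\beta$, and, for $\bar b\in X^n$ and $y\in D$, we have $\pi(\bar by)\in B_{\bar a}$ iff $\bar a\,E_n\,\bar b$. As $D$ is comeager, $(B_{\bar a})^*\cap X^n$ is the orbit of $\bar a$. By Lemma \ref{le:AE}, $\alpha=\omega\cdot\beta$ is as required.
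\end{proof}

Orbits are Borel, so the theorem applies when $Z$ is a singleton. This gives a short proof of Doucha's bound.

\begin{corollary}[Doucha \cite{Do}]
\label{co:Doucha}
$\SR(X)\leq\omega_1$ for every Polish metric space $X$.
\end{corollary}

Taking $Z=X^n$, we get

\begin{corollary}
\label{co:Borel}
Let $X$ be a Polish metric space. If all the relations $E_n$ are Borel, then $\SR(X)<\omega_1$. In particular, this is so if $\Iso(X)$ is locally compact.
\end{corollary}

For the last statement, note that a continuous action of a $\sigma$-compact group has an $F_\sigma$ orbit equivalence relation. The isometry group is locally compact if $X$ is proper, or connected and locally compact (see \cite[Chapter 5]{GaKe}), and, of course, if $X$ is rigid.

\section{Locally compact spaces}

By Corollary \ref{co:Borel}, we have to look for a space whose isometry group has non-Borel orbit equivalence relations. We start with the algebraic source of this phenomenon.

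Let $H$ be a countable abelian group. A \emph{system} on $H$ is a sequence of subgroups $W_k\leq H^{n_k}$, $k\in\NN$, where $n_k\leq k$. Any countable family of subgroups of finite powers of $H$ can be listed as a system, after inserting copies of the trivial group $H^0$. Every $b\in2^\NN$ selects some of the groups $W_k$, and determines the tree
\[ T_b=\{t\in H^{<\NN}: t\res n_k\in W_k\mbox{ whenever }b(k)=1\mbox{ and }n_k\leq|t|\}. \]
We say that the system is \emph{unbounded} if for every $\alpha<\omega_1$ there is $b$ such that $T_b$ has a well-founded node of rank at least $\alpha$.

\begin{lemma}
\label{le:vector}
For every prime $\ell$, there is an unbounded system on $H=\FF_\ell^{(\NN)}$ such that each $W_k$ has finite index in $H^{n_k}$.
\end{lemma}

\begin{proof}
For $n\geq1$, let $U_n$ be the vector space over $\FF_\ell$ with basis $e_s$, $s\in\NN^n$, and map $U_{n+1}$ linearly onto $U_n$ by $e_s\mapsto e_{s\res n}$. The space $U_1$ and the kernels of these maps have dimension $\aleph_0$. Therefore we can identify each $U_n$ with $H^n$ so that the maps become the projections forgetting the last coordinate. For every non-empty $s\in\NN^{<\NN}$, put in the system the hyperplane of $U_{|s|}$ consisting of the vectors whose coefficient at $e_s$ is $0$.

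Fix $\alpha<\omega_1$, and a tree $T$ on $\NN$ with no infinite branches, in which the node $(0)$ has rank at least $\alpha$. Let $b$ select the hyperplanes corresponding to the sequences $s\notin T$. Suppose that $v_n\in U_n$, $n\geq 1$, form an infinite branch of $T_b$, and $v_1=e_{(0)}$. The coefficient of $v_n$ at $e_s$ is the sum of the coefficients of $v_{n+1}$ at $e_{si}$, $i\in\NN$. Hence, there is $z\in\NN^\NN$ such that, for every $n\geq1$, the coefficient of $v_n$ at $e_{z\res n}$ is non-zero. Then $z$ is a branch of $T$, which is impossible. Thus, $e_{(0)}$ is a well-founded node of $T_b$. The map $s\mapsto e_s$ sends the non-empty nodes of $T$ into $T_b$, and preserves the successor relation, so the rank of $e_{(0)}$ is at least $\alpha$.
\end{proof}

\medskip
\noindent\textbf{The space.}
Fix a system $(W_k)$ on $H$. With a view to the next section, we work in slightly greater generality than is needed for the main theorem. For every non-empty $\sigma\in2^{<\NN}$, fix a countable abelian group $H_\sigma$ containing $H$, and put
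\[ G=\prod_{\sigma\neq\emptyset}H_\sigma,\qquad V_\sigma=H_{\sigma\res1}\times\dots\times H_{\sigma\res|\sigma|}. \]
In particular, $V_\emptyset$ is trivial, and $H^{|\sigma|}\leq V_\sigma$. For $g\in G$, we denote the projection of $g$ to $V_\sigma$ by $g_\sigma$. All the projections $V_{\sigma i}\to V_\sigma$, $i\in\{0,1\}$, are denoted by $p$.

The space $X$ is a disjoint union of two sets $A$ and $K$. The first one is countable:
\[ A=\bigcup_{\sigma\in2^{<\NN}}A_\sigma,\qquad A_\sigma=\{\sigma\}\times V_\sigma. \]
The elements of $K$ are sequences $x$ whose terms are either cosets, or a special symbol $\star$. For such a sequence, define $b_x\in2^\NN$ by $b_x(k)=0$ iff $x(k)=\star$. Then $x\in K$ iff, for every $k$,
\[ x(k)=\star,\quad\mbox{or}\quad x(k)\mbox{ is a coset of }W_k\mbox{ in }V_{b_x\res n_k}. \]
Since $n_k\leq k$, the set of possible values of $x(k)$ depends only on $x\res k$. It is countable, and has at least two elements. The group $G$ acts on $X$ by
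\[ g(\sigma,v)=(\sigma,v+g_\sigma),\qquad (gx)(k)=x(k)+g_{b_x\res n_k}, \]
where $\star+v=\star$. Note that $b_{gx}=b_x$.

Observe that $b_x$ plays two roles. It selects the subgroups $W_k$ that $x$ talks about, and it also selects the coordinates of $G$ to which they refer. Points $x,x'$ with $b_x\neq b_{x'}$ share only finitely many coordinates. This is what will prevent the challenger from using one of them to learn about the other.

Now we define the distances between distinct points.
\begin{itemize}
\item For $x,x'\in K$, put $d(x,x')=2^{-k}$, where $k$ is the least number with $x(k)\neq x'(k)$.
\item Fix an injective map $r$ from $\{(\sigma i,v):\sigma\in2^{<\NN},\,i\in\{0,1\},\,v\in V_\sigma\}$ to $(1,2)\cap\QQ$, and put
\[ d\big((\sigma,v),(\sigma i,w)\big)=r(\sigma i,v-p(w)). \]
All the remaining pairs of distinct points of $A$ are at distance $1$.
\item For $x\in K$ and $a=(\sigma,v)\in A$, put
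\[ d(x,a)=1+\sum_{k\in\NN}\epsilon_k(x,a)\,4^{-k-1}, \]
where
\[ \epsilon_k(x,a)=\begin{cases}
0&\mbox{if }b_x\res n_k\neq\sigma\mbox{ or }x(k)=\star,\\
1&\mbox{if }b_x\res n_k=\sigma,\ x(k)\neq\star\mbox{ and }v\in x(k),\\
2&\mbox{otherwise.}
\end{cases} \]
\end{itemize}

\begin{lemma}
\label{le:space}
$(X,d)$ is a Polish metric space, and the action of $G$ on $X$ gives an isomorphism of topological groups $G\cong\Iso(X)$. If each $W_k$ has finite index in each $V_\sigma$ with $|\sigma|=n_k$, then $K$ is a Cantor set, and $X$ is locally compact.
\end{lemma}

\begin{proof}
On $K$, $d$ is an ultrametric bounded by $1$, and all the other non-zero distances lie in $[1,2]$. So the triangle inequality can be in question only for $x,x'\in K$ and $a\in A$. The digit $\epsilon_k(x,a)$ depends only on $a$ and $x\res(k+1)$. Hence, if $d(x,x')=2^{-m}$, then
\[ |d(x,a)-d(x',a)|\leq\sum_{k\geq m}2\cdot4^{-k-1}\leq2^{-m}. \]
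Thus, $d$ is a metric. The set $K$ is the space of branches of a countable tree in which every node has at least two immediate successors. It is therefore complete, separable, and has no isolated points. Every point of $A$ is at distance at least $1$ from all other points. It follows that $X$ is Polish, $K$ is open, and $A$ is the set of isolated points of $X$. Under the assumption on the indices, the tree is finitely branching, and the last statement follows.

Let $g\in G$. If $x\res k=x'\res k$, then $g$ translates $x(k)$ and $x'(k)$ by the same element, so $g$ preserves distances in $K$. It also preserves the differences $v-p(w)$ and the digits $\epsilon_k$. Hence, $G$ acts by isometries. The resulting homomorphism $G\to\Iso(X)$ is continuous because $(gx)\res k$ and $g(\sigma,v)$ depend on finitely many coordinates of $g$. It is a topological embedding because $g_\sigma$ can be read off from $g(\sigma,0)$.

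It remains to prove that it is onto. Fix $f\in\Iso(X)$. Clearly, $f[A]=A$. A point of $A$ is at a distance of the form $r(\sigma i,\cdot)$ from another point of $A$ iff it belongs to $A_\sigma\cup A_{\sigma i}$. So $f$ preserves $A_\sigma\cup A_{\sigma0}$ and $A_\sigma\cup A_{\sigma1}$, and thus also $A_\sigma$. Write $f(\sigma,v)=(\sigma,f_\sigma(v))$. As $r$ is injective,
\[ f_\sigma(v)-v=p\big(f_{\sigma i}(w)-w\big) \]
for all $v\in V_\sigma$ and $w\in V_{\sigma i}$. Therefore each $f_\sigma$ is a translation, and the translation vectors are compatible with the projections $p$. In other words, $f$ agrees on $A$ with some $g\in G$.

Finally, we check that points of $K$ are determined by their distances to $A$, which gives $f=g$. Let $k$ be the first place where $x,x'\in K$ differ, and assume, without loss of generality, that $x(k)\neq\star$. Put $\sigma=b_x\res n_k=b_{x'}\res n_k$, and $a=(\sigma,v)$ for some $v\in x(k)$. Then $\epsilon_k(x,a)=1\neq\epsilon_k(x',a)$. Expansions in base $4$ with digits $0,1,2$ are unique, so $d(x,a)\neq d(x',a)$.
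\end{proof}

\medskip
\noindent\textbf{Approximations of an isometry.}
Fix $b\in2^\NN$, and put $K_b=\{x\in K:b_x=b\}$. For $m\in\NN$, let $Y_m$ consist of all $(\sigma,v)\in A$ such that $\sigma$ does not extend $b\res(m+1)$, and all $x\in K$ such that $b_x$ does not extend $b\res(m+1)$. The sets $Y_m$ are $G$-invariant, they increase with $m$, and their union is $X\setminus K_b$. Put $X_m=Y_m\cup K_b$.

For $t\in T_b$ of length $m$, let $g^t\in G$ have $t(n-1)$ at the coordinate $b\res n$, for $1\leq n\leq m$, and $0$ at all other coordinates. Thus, $g^t_{b\res n}=t\res n$ for $n\leq m$. Define a bijection $f_t\colon X_m\to X_m$ by
\[ f_t(y)=g^ty\ \mbox{ for }y\in Y_m,\qquad f_t(x)=x\ \mbox{ for }x\in K_b. \]

\begin{lemma}
\label{le:partial}
Every $f_t$ preserves distances. If $t'\in T_b$ extends $t$, then $f_{t'}$ extends $f_t$.
\end{lemma}

\begin{proof}
Put $m=|t|$. The elements $g^t$ and $g^{t'}$ can differ only at coordinates that extend $b\res(m+1)$. The action of $G$ on $Y_m$ does not involve such coordinates, which proves the second statement.

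For the first one, we only have to consider distances between $x\in K_b$ and $y\in Y_m$. Put $x'=(g^t)^{-1}x\in K_b$. Then $d(x,g^ty)=d(x',y)$, so we need to show that $d(x',y)=d(x,y)$. Note that
\begin{equation}
\label{eq:agree}
x'(k)=x(k)\quad\mbox{whenever }n_k\leq m.
\end{equation}
Indeed, if $b(k)=0$, both sides are equal to $\star$, and if $b(k)=1$, then $g^t_{b\res n_k}=t\res n_k\in W_k$.

Suppose that $y\in K$. Then $b_y(k)\neq b(k)$, and so $y(k)\neq x(k)$, for some $k\leq m$. As $n_j\leq j$ for all $j$, \eqref{eq:agree} gives $x'\res(m+1)=x\res(m+1)$. Hence, $d(x',y)=d(x,y)$.

Suppose that $y=(\sigma,v)\in A$. The digits $\epsilon_k(x,y)$ and $\epsilon_k(x',y)$ are both $0$ unless $\sigma=b\res n_k$. In the latter case $n_k\leq m$, because $y\in Y_m$, and the digits are equal by \eqref{eq:agree}.
\end{proof}

The maps $f_t$ give a strategy of the kind considered in \cite[Section 5]{Mal}. As long as the challenger plays in $X_{|t|}$, we answer with $f_t$ at no cost. Any other move commits us to finitely many further coordinates of $G$, and we pay for it by descending in $T_b$.

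\begin{lemma}
\label{le:game}
Let $t$ be a well-founded node of $T_b$ with $\rk_{T_b}(t)\geq\omega\cdot\alpha$. Then $\bar a\equiv_\alpha f_t(\bar a)$ for every tuple $\bar a$ in $X_{|t|}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $t$ and $\bar a$ at once. For $\alpha=0$, this is Lemma \ref{le:partial}, and the limit case is immediate. Suppose that $\rk_{T_b}(t)\geq\omega\cdot\alpha+\omega$, and let $c\in X$. Fix $m\geq|t|$ with $c\in X_m$, and an extension $t'\in T_b$ of $t$ of length $m$ and rank at least $\omega\cdot\alpha$. The map $f_{t'}$ is a bijection of $X_m$ extending $f_t$. By the inductive assumption,
\[ \bar a\,c\equiv_\alpha f_t(\bar a)\,f_{t'}(c)\quad\mbox{and}\quad\bar a\,f_{t'}^{-1}(c)\equiv_\alpha f_t(\bar a)\,c. \]
Hence, $\bar a\equiv_{\alpha+1}f_t(\bar a)$.
\end{proof}

\begin{proposition}
\label{pr:rank}
If the system $(W_k)$ is unbounded, then $\SR(X)=\omega_1$.
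\end{proposition}

\begin{proof}
Fix $1\leq\alpha<\omega_1$. Choose $b\in 2^\NN$, and a well-founded node $t\in T_b$ of rank at least $\omega\cdot\alpha$. Put $m=|t|$. Define $x\in K_b$ by $x(k)=W_k$ if $b(k)=1$, and $x(k)=\star$ otherwise. Consider the pairs
\[ \bar a=\big(x,(b\res m,0)\big),\qquad\bar a'=\big(x,(b\res m,t)\big). \]
Then $\bar a$ lies in $X_m$, and $f_t(\bar a)=\bar a'$. By Lemma \ref{le:game}, $\bar a\equiv_\alpha\bar a'$.

Suppose that some isometry of $X$ sends $\bar a$ to $\bar a'$. By Lemma \ref{le:space}, it is given by an element $g\in G$. Then $g_{b\res m}=t$, and, since $gx=x$,
\begin{equation}
\label{eq:branch}
g_{b\res n_k}\in W_k\quad\mbox{whenever }b(k)=1.
\end{equation}
The set $\{n_k:b(k)=1\}$ is unbounded. Otherwise, $T_b$ would contain all extensions of each of its sufficiently long nodes, while $t$ is well-founded and has arbitrarily long extensions in $T_b$. As $W_k\leq H^{n_k}$, it follows from \eqref{eq:branch} that $g_{b\res n}\in H^n$ for every $n$, and that these sequences form an infinite branch of $T_b$ through $t$. This is a contradiction.

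Thus, $\equiv_\alpha$ differs from $E_2$ on $X^2$ for every countable $\alpha$. By Remark \ref{re:rank}, $\SR(X)\geq\omega_1$, and equality holds by Corollary \ref{co:Doucha}.
\end{proof}

Now take $H=\FF_2^{(\NN)}$ with the system from Lemma \ref{le:vector}, and put $H_\sigma=H$ for all $\sigma$. Lemma \ref{le:space} and Proposition \ref{pr:rank} yield the answer to the question of Fokina, Friedman, Koerwien and Nies.

\begin{theorem}
\label{th:main}
There is a locally compact Polish metric space of Scott rank $\omega_1$. It can be chosen to be the union of a Cantor set and a countable uniformly discrete set, and to have isometry group $\big(\FF_2^{(\NN)}\big)^\NN$.
\end{theorem}

Each of the two parts, taken on its own, has countable rank: one is compact, and the other is countable. The theorem also shows that properness cannot be weakened to local compactness in Chan's result. And, although locally compact Polish metric spaces are classifiable by countable structures \cite{Mal}, their classical Scott analysis need not terminate at a countable stage.

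\section{Products of countable abelian groups}

A Polish group is called \emph{tame} if all its continuous actions on Polish spaces have Borel orbit equivalence relations. By Corollary \ref{co:Borel}, a Polish metric space with a tame isometry group has countable Scott rank. We show that for products of countable abelian groups the hypothesis of tameness cannot be relaxed. This requires one more unbounded system.

\begin{lemma}
\label{le:integers}
There is an unbounded system on $\ZZ$.
\end{lemma}

\begin{proof}
Each $\ZZ^n$ has countably many subgroups, and we list all of them, for all $n$. Fix $\omega\leq\alpha<\omega_1$. By recursion on $\alpha$, one builds a tree $T$ on $\NN$ with no infinite branches and with $\rk_T(\emptyset)=\alpha$, such that every non-terminal node $s$ has all the successors $si$, $i\in\NN$, and $\rk_T(si)$ is non-decreasing in $i$. Enumerate the non-terminal nodes as $s_1,s_2,\dots$ so that each of them comes after its proper initial segments. Choose pairwise distinct primes $q_s$, $s\in T$, and define linear forms $y_s$ in the variables $z_0,z_1,\dots$ by
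\[ y_\emptyset=z_0,\qquad y_{s_ni}=q_{s_n}z_n-y_{s_n}. \]
Put $F_1=\{\emptyset\}$, and $F_{n+1}=(F_n\setminus\{s_n\})\cup\{s_ni:i\in\NN\}$. Then $s_n\in F_n$, the forms $y_s$ for $s\in F_n$ involve only $z_0,\dots,z_{n-1}$, and every terminal node belongs to all but finitely many sets $F_n$. Let
\[ S_n=\{z\in\ZZ^n: q_s\mid y_s(z)\mbox{ for every terminal }s\in F_n\}. \]
This is a subgroup of $\ZZ^n$, and $S_{n+1}$ projects into $S_n$. If $b$ selects the groups $S_n$, then $T_b\cap\ZZ^n=S_n$ for $n\geq1$. We show that $(1)$ is a well-founded node of $T_b$ of rank at least $\alpha$.

Suppose that $z\in\ZZ^\NN$ is a branch of $T_b$ with $z_0=1$. Then $q_\emptyset\nmid y_\emptyset(z)$. If $q_s\nmid y_s(z)$, then $s$ is not terminal, say $s=s_n$. The integer $y_{si}(z)=q_sz_n-y_s(z)$ is non-zero, and does not depend on $i$, so $q_{si}\nmid y_{si}(z)$ for some $i$. In this way, we obtain an infinite branch of $T$, which is impossible.

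Call $z\in\ZZ^n$ \emph{$\gamma$-safe} if $\rk_T(s)\geq\gamma$ for every $s\in F_n$ with $q_s\nmid y_s(z)$. Note that $1$-safe vectors belong to $S_n$, and that $(1)$ is $\alpha$-safe. We claim that every $(\gamma+1)$-safe $z\in\ZZ^n$ has a $\gamma$-safe extension in $\ZZ^{n+1}$. Put $s=s_n$. If $q_s\mid y_s(z)$, take $z_n=y_s(z)/q_s$, so that all the forms $y_{si}$ vanish. Otherwise, $\rk_T(s)\geq\gamma+1$, so there is $N$ such that $\rk_T(si)\geq\gamma$ for $i\geq N$. By the Chinese remainder theorem, we can choose $z_n$ with $q_sz_n\equiv y_s(z)\pmod{q_{si}}$ for all $i<N$. This proves the claim. By induction on $\gamma$, every $(1+\gamma)$-safe extension of $(1)$ has rank at least $\gamma$ in $T_b$. As $1+\alpha=\alpha$, we are done.
\end{proof}

\begin{theorem}
\label{th:products}
Let $G=\prod_nG_n$, where the groups $G_n$ are countable and abelian. The following are equivalent:
\begin{enumerate}
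\item every Polish metric space whose isometry group is isomorphic to $G$ has countable Scott rank,
\item $G$ is tame,
\item all but finitely many $G_n$ are torsion, and, for every prime $\ell$, all but finitely many $G_n$ have finitely many elements of order $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is a theorem of Solecki \cite{So}, and (2) implies (1) by Corollary \ref{co:Borel}.

Suppose that (3) fails. Then there is a group $H$, equal to $\ZZ$ or to $\FF_\ell^{(\NN)}$ for some prime $\ell$, that embeds into infinitely many $G_n$. Partition $\NN$ into finite intervals, each containing such an $n$, and index these intervals by the non-empty $\sigma\in2^{<\NN}$. This presents $G$ as $\prod_{\sigma\neq\emptyset}H_\sigma$, where each $H_\sigma$ is a countable abelian group containing a copy of $H$. By Lemmas \ref{le:vector} and \ref{le:integers}, there is an unbounded system on $H$. The associated space has isometry group $G$ by Lemma \ref{le:space}, and Scott rank $\omega_1$ by Proposition \ref{pr:rank}. Thus, (1) fails.
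\end{proof}

For example, $\ZZ^\NN$ is the isometry group of a Polish metric space of Scott rank $\omega_1$, while $(\QQ/\ZZ)^\NN$ is not.

\end{document}
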